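# The Coupled Modified Korteweg–de Vries Equations in Sobolev Spaces: Sharp Well-Posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Sobolev regularity at which the initial value problem for
$$u_t+6(u^TCu)\,u_x+u_{xxx}=0,\qquad u(x,t)\in\mathbb R^M,$$
is well-posed on the line, for every $M\ge2$ and every regular real symmetric matrix $C$. If $C$ is definite, the problem is globally well-posed in $H^s$ exactly when $s>-1/2$. For $|s|<1/2$ the bounds do not depend on $M$, and infinitely many components are allowed. If $C$ is indefinite, the threshold is $s=1/4$: below it, arbitrarily small data blow up in arbitrarily short time. The range $s>-1/2$ is also obtained for the matrix modified KdV equation of any size. The proof extends the inverse scattering method to all data in $H^s$, with no assumption on the spectrum.

**Keywords:** coupled modified KdV equations, matrix modified KdV equation, inverse scattering method, Riccati equation, well-posedness, blow-up

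## §1. Introduction

Several multi-component versions of the modified Korteweg–de Vries (mKdV) equation are integrable. Among them are the vector equation of Yajima and Oikawa [1], solved by Sasa and Satsuma [2], and the matrix equation of Athorne and Fordy [3]. Iwao and Hirota [4] studied the coupled mKdV (cmKdV) equations
$$\frac{\partial u_i}{\partial t}+6\Big(\sum_{j,k=0}^{M-1}C_{jk}u_ju_k\Big)\frac{\partial u_i}{\partial x}+\frac{\partial^3u_i}{\partial x^3}=0,\qquad i=0,\dots,M-1. \tag{1.1}$$
Tsuchida and Wadati [5] embedded eq. (1.1) in the matrix equation and applied the inverse scattering method (ISM). Their solution of the initial value problem concerns positive definite $C$ and rapidly decreasing data, with finitely many simple eigenvalues and no spectral singularities. Further soliton solutions were constructed in refs. [6, 7].

Without decay assumptions, the natural data lie in the Sobolev spaces $H^s(\mathbb R)$. Kenig, Ponce and Vega [8] solved the mKdV equation locally in time for $s\ge1/4$, and their argument applies to eq. (1.1). Below $1/4$ the solution map is not uniformly continuous [9, 10]. Nevertheless, Harrop-Griffiths, Killip and Vişan [11] proved global well-posedness of the real and complex mKdV equations for all $s>-1/2$, using commuting flows and local smoothing. These equations are the definite cases $M=1,2$ of eq. (1.1). For $M\ge3$, and for the matrix equation, we know of no earlier well-posedness result below $s=1/4$.

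In this paper we prove the following for regular $C$.

* If $C$ is definite, of either sign, eq. (1.1) is globally well-posed in $H^s$ for every $M$ and every $s>-1/2$. This range is optimal for $M\ge2$. For $|s|<1/2$ the result includes $M=\infty$.
* If $C$ is indefinite, eq. (1.1) is locally well-posed exactly when $s\ge1/4$, and it is not globally well-posed for any $s$.

The proof of the first statement needs neither commuting flows nor local smoothing estimates for rough solutions. We compare two solutions through the quotient of their transfer matrices, which is an entire function of the spectral parameter. This step is modelled on Bennewitz's proof of the Borg–Marchenko theorem [12]. Entire solutions of a Lax pair have been combined with Jost or Weyl solutions, for more regular potentials, in refs. [13–15]. Our a priori bounds follow the idea of refs. [16, 17] of integrating the logarithm of the transmission coefficient over the spectral parameter; see also ref. [18] for a $3\times3$ Lax pair. The use of uniform high-frequency bounds to pass between Sobolev exponents is taken from refs. [11, 19].

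In §2 we recall the Lax pair and estimate the associated Riccati equation. In §3 we solve the initial value problem for the matrix equation. In §4 we turn to the cmKdV equations, and §5 contains some remarks. Three computations are placed in the appendices.

## §2. General Formulation

### 2.1 Normalization

As in ref. [5], $C$ is real, symmetric and regular. A linear change of variables brings eq. (1.1) to
$$v_t-6\Big(\sum_j\varepsilon_jv_j^2\Big)v_x+v_{xxx}=0,\qquad\varepsilon_j=\pm1. \tag{2.1}$$
We also consider the matrix mKdV equation
$$Q_t+Q_{xxx}-3\varepsilon\,(Q_xQ^\dagger Q+QQ^\dagger Q_x)=O,\qquad\varepsilon=\pm1. \tag{2.2}$$

Following ref. [11], we call such an equation *globally well-posed in $H^s$* if Schwartz data give global Schwartz solutions and the map $(t,Q(0))\mapsto Q(t)$ extends to a continuous map $\mathbb R\times H^s\to H^s$. The extension is unique by density.

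We use the standard local theory in the following form.

**(L)** *With finitely many components, eqs. (2.1) and (2.2) are locally well-posed in $H^s$ for $s\ge1/4$. The time of existence depends only on a bound for the $H^{1/4}$ norm of the datum. Schwartz data give Schwartz solutions on the same time interval.*

The contraction argument of ref. [8] rests on estimates for the product $w_1w_2\partial_xw_3$, so it applies componentwise. Rapid decrease is propagated by weighted energy estimates [20].

### 2.2 Lax pair

Let $Q$ be square, put $R=\varepsilon Q^\dagger$, and set
$$\Sigma=\begin{pmatrix}I&O\\O&-I\end{pmatrix},\qquad P=\begin{pmatrix}O&Q\\R&O\end{pmatrix},\qquad J=\begin{pmatrix}I&O\\O&-\varepsilon I\end{pmatrix}.$$
Equation (2.2) is the compatibility condition [5] of
$$\Psi_x=U\Psi,\qquad\Psi_t=V\Psi, \tag{2.3}$$
where
$$U=-i\zeta\Sigma+P,\qquad V=-4i\zeta^3\Sigma+4\zeta^2P+2i\zeta\Sigma(P_x-P^2)+[P_x,P]-P_{xx}+2P^3 .$$
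From $P^\dagger=\varepsilon P=-JPJ$ we get
$$U(\zeta^*)^\dagger=-JU(\zeta)J,\qquad V(\zeta^*)^\dagger=-JV(\zeta)J. \tag{2.4}$$

### 2.3 Reduction to the cmKdV equations

We treat two cases together. In each, $Q$ takes values in a real subspace $W_0$ of a complex space $W$ of matrices, and $\tau$ is a multiple of the trace.

**Case I.** $W_0=W$ is the space of complex $m\times m$ matrices, and $\tau=\operatorname{tr}$.

**Case II.** With the Pauli matrices, put $\gamma_j=\sigma_3^{\otimes j}\otimes\sigma_1\otimes I^{\otimes(M-1-j)}$. These matrices are Hermitian and satisfy $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{jk}I$. Let $W_0$ and $W$ be their real and complex spans, and let $\tau=2^{-M}\operatorname{tr}$. For $Q=\sum v_j\gamma_j$ we have $Q^\dagger Q=|v|^2I$, so eq. (2.2) becomes eq. (2.1) with all $\varepsilon_j=\varepsilon$. This is a variant of the reduction in ref. [5].

Write $|X|^2=\tau(X^\dagger X)$, let $\|X\|$ be the operator norm, and put $\{X,Y,Z\}=\frac12(XYZ+ZYX)$. In both cases, for $X,Y,Z\in W$,
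$$X^\dagger\in W,\qquad\{X,Y,Z\}\in W,\qquad\|X\|\le\sqrt2\,|X|,\qquad|\{X,Y,Z\}|\le2|X||Y||Z|. \tag{2.5}$$
In Case II, the second property follows from $XYX=2(x\cdot y)X-(x\cdot x)Y$ for $X=\sum x_j\gamma_j$ and $Y=\sum y_j\gamma_j$ (compare Theorem C.1 of ref. [5]). The third follows from $\|X\|\le|\operatorname{Re}x|+|\operatorname{Im}x|$. Conversely, $|X|\le\sqrt m\,\|X\|$ in Case I and $|X|\le\|X\|$ in Case II.

For $|X|\le1/4$, define
$$\rho(X)=\tau\big[X^\dagger X(I-\varepsilon X^\dagger X)^{-1}\big].$$
The geometric series gives
$$\tfrac12|X|^2\le\rho(X)=|X|^2+O(|X|^4),\qquad|\rho(X)-\rho(Y)|\lesssim(|X|+|Y|)\,|X-Y|. \tag{2.6}$$
Here and below, implicit constants may depend on Sobolev exponents, but not on $m$ or $M$.

In Case II we also allow $M=\infty$. Passing from $M$ to $M+1$ replaces $X$ by $X\otimes I$, which preserves both norms, the triple product and $\rho$. These therefore extend by continuity to $W_0=\ell^2$ and its complexification $W$. When $M=\infty$, a Schwartz function is understood to have finitely many nonzero components. Any two Schwartz solutions are then represented by matrices of a common size.

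### 2.4 Riccati equation

For $\kappa\ge1$, and with the unitary Fourier transform, let
$$\|f\|_{s,\kappa}^2=\int(\kappa^2+\xi^2)^s|\hat f(\xi)|^2\,d\xi .$$
For an exponent $-1/2<r<0$, put
$$\nu_\kappa(Q)=\kappa^{-r-1/2}\|Q\|_{r,\kappa}\le\kappa^{-r-1/2}\|Q\|_{H^r}. \tag{2.7}$$
Thus $\nu_\kappa\to0$ as $\kappa\to\infty$, uniformly on bounded subsets of $H^r$.

With $\lambda=-2i\zeta$, the first equation of (2.3) leads to the Riccati equation
$$\Gamma_x+\lambda\Gamma=R-\Gamma Q\Gamma. \tag{2.8}$$

**Proposition 2.1.** *Let $-1/2<r<0$. There are $\delta_r>0$ and $\kappa_r\ge1$ such that the following hold whenever $|\arg\lambda|\le4\pi/9$, $\kappa=|\lambda|\ge\kappa_r$, and $\nu_\kappa(Q),\nu_\kappa(\tilde Q)\le\delta_r$.*

*(1) Successive approximation from zero gives a $W$-valued solution $\Gamma\in H^{r+1}$ of eq. (2.8), with $\sup_x|\Gamma|\le1/4$. It satisfies*
$$\|\Gamma\|_{r+1,\kappa}\lesssim\|Q\|_{r,\kappa},\qquad\|\Gamma-(\partial_x+\lambda)^{-1}R\|_{r+1,\kappa}\lesssim\nu_\kappa^2\|Q\|_{r,\kappa}, \tag{2.9}$$
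$$\sup_x|\Gamma|+\kappa^{1/2}\|\Gamma\|_{L^2}\lesssim\nu_\kappa. \tag{2.10}$$

*(2) For $w=1$ and for $w=\operatorname{sech}x$, we have the two-sided estimate*
$$\|w(\Gamma-\tilde\Gamma)\|_{r+1,\kappa}\sim\|w(Q-\tilde Q)\|_{r,\kappa}. \tag{2.11}$$

The proof is in Appendix A. The iteration does not involve $r$, so two admissible exponents give the same $\Gamma$. Under the hypotheses of the proposition we define
$$\alpha(\lambda;Q)=\int\rho(\Gamma(x))\,dx. \tag{2.12}$$
We shall see that $\alpha$ is conserved. It is important that its density is nonnegative.

## §3. Inverse Scattering Method in Sobolev Spaces

### 3.1 Scattering problem

Let $Q$ be Schwartz and $\operatorname{Im}\zeta>0$. The Jost functions are
$$\phi=e^{-i\zeta x}\binom{a_1}{b_1},\qquad\psi=e^{i\zeta x}\binom{b_2}{a_2},$$
where $(a_1,b_1)\to(I,O)$ as $x\to-\infty$ and $(a_2,b_2)\to(I,O)$ as $x\to+\infty$. The first pair solves
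$$a_x=Qb,\qquad b_x=-\lambda b+Ra. \tag{3.1}$$
The reflected pair $(a_2(-x),b_2(-x))$ solves the same problem for the potential $-R(-x)$. Estimates for the first pair therefore apply to the second.

We recall the usual properties of these functions (§§3.1 and 3.3 of ref. [5]; the sign $\varepsilon$ plays no role). By their Volterra equations, they are analytic for $\operatorname{Im}\zeta>0$, and $a_j\to I$ as $\zeta\to i\infty$. For a Schwartz solution of eq. (2.2), $\phi e^{-4i\zeta^3t}$ and $\psi e^{4i\zeta^3t}$ solve both equations (2.3). The matrix $A(\zeta)=\lim_{x\to+\infty}a_1$ is independent of $t$.

We use the Jost functions only in the region
$$\Omega=\{\zeta:\ |\zeta|\ge K,\ \ \pi/18\le\arg\zeta\le17\pi/18\}.$$
Given a bound for $\|Q\|_{H^r}$, Proposition 2.1 applies throughout $\Omega$ once $K$ is large.

**Proposition 3.1.** *Let $Q$ be Schwartz, and assume the hypotheses of Proposition 2.1.*

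*(1) The matrices $a_j$ are invertible, and $b_1a_1^{-1}=\Gamma$. For every $x$ and every unit vector $\eta$, we have $|a_j\eta|^2=1+O(\nu_\kappa^2)$.*

*(2) We have $2\varepsilon(\operatorname{Re}\lambda)\,\alpha(\lambda;Q)=\tau\log(A^\dagger A)$. In particular, $\alpha$ is conserved.*

*(3) If the hypotheses hold throughout $\Omega$, then for every $x$ and every $y\ge2K$,*
$$\|a_j(x,iy)-I\|\lesssim y^{-r-1/2}\|Q\|_{H^r}.$$

**Proof.** Since $Q\Gamma$ is integrable, the problem $a_x=Q\Gamma a$, $a(-\infty)=I$ has a bounded invertible solution. By eq. (2.8), the pair $(a,\Gamma a)$ solves eq. (3.1). It tends to $(I,O)$ at $-\infty$, so it equals $(a_1,b_1)$.

Put $H=a^\dagger a-\varepsilon b^\dagger b=a^\dagger(I-\varepsilon\Gamma^\dagger\Gamma)a$. In its derivative the terms containing $Q$ cancel, leaving
$$H_x=2\varepsilon(\operatorname{Re}\lambda)\,a^\dagger\Gamma^\dagger\Gamma a. \tag{3.2}$$
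The function $h=\eta^\dagger H\eta=|a\eta|^2(1+O(\nu_\kappa^2))$ thus satisfies $|h_x|\lesssim\kappa|\Gamma|^2h$ and $h(-\infty)=1$. By eq. (2.10), $\log h=O(\nu_\kappa^2)$. This proves (1), together with uniform bounds for $a_j^{\pm1}$.

Equation (3.2) also gives
$$(\tau\log H)_x=\tau(H^{-1}H_x)=2\varepsilon(\operatorname{Re}\lambda)\,\rho(\Gamma).$$
Since $H(+\infty)=A^\dagger A$, integration proves (2).

For $y\ge2K$, the disc $|\zeta-iy|\le y/2$ lies in $\Omega$, and $\kappa\ge y$ on it. Parseval's identity for the Taylor series of $a(\zeta)\eta$, together with (1) and eq. (2.7), gives
$$\frac{y^2}4|\partial_\zeta a(iy)\eta|^2\le\frac1{2\pi}\int_0^{2\pi}\big|a(iy+\tfrac y2e^{i\vartheta})\eta\big|^2d\vartheta-|a(iy)\eta|^2\lesssim y^{-2r-1}\|Q\|_{H^r}^2 .$$
Hence $\|\partial_\zeta a(iy)\|\lesssim y^{-r-3/2}\|Q\|_{H^r}$. This is integrable at infinity because $r>-1/2$, and $a(i\infty)=I$. Statement (3) follows. $\square$

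### 3.2 Conservation laws

The conservation of $\alpha$ controls both the Sobolev norms and their high-frequency parts.

**Proposition 3.2.** *Schwartz solutions of eq. (2.2) are global. For $|s|<1/2$ they have the following properties.*

*(1) The quantity $\sup_{t\in\mathbb R}\|Q(t)\|_{H^s}$ is bounded in terms of $s$ and a bound for $\|Q(0)\|_{H^s}$ alone.*

*(2) As $K\to\infty$, we have $\int_{|\xi|>K}|\xi|^{2s}|\hat Q(\xi,t)|^2d\xi\to0$. The convergence is uniform in $t\in\mathbb R$ and for $Q(0)$ in a precompact subset of $H^s$.*

The proof is in Appendix B.

### 3.3 Time-dependence of the Riccati solutions

For a Schwartz solution, let $T(x,t,\zeta)$ be the solution of both equations (2.3) with $T(0,0,\zeta)=I$. It is entire in $\zeta$. Gronwall's inequality and eq. (2.4) give
$$\|T^{\pm1}\|\le c\,e^{c|\zeta|^3},\qquad T(\zeta^*)^\dagger JT(\zeta)=J. \tag{3.3}$$
The constant $c$ depends on $(x,t)$ and on derivatives of $Q$. We shall use only its finiteness.

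On $\Omega$ we have uniform information. Put $\Gamma_j=b_ja_j^{-1}$, $\theta=\zeta x+4\zeta^3t$ and
$$G=\begin{pmatrix}I&\Gamma_2\\\Gamma_1&I\end{pmatrix},\qquad D=\begin{pmatrix}a_1&O\\O&a_2\end{pmatrix}.$$
Then $GDe^{-i\theta\Sigma}$ is an invertible solution of eq. (2.3). Therefore
$$T=G\,\Delta\,e^{-i\theta\Sigma}\,(G^0)^{-1},\qquad\Delta=D(x,t)D(0,0)^{-1},\quad G^0=G(0,0). \tag{3.4}$$
The matrix $\Delta$ is block diagonal. By Propositions 2.1, 3.1 and 3.2,
$$\|G^{\pm1}\|+\|\Delta^{\pm1}\|\le B\quad\text{on }\Omega,\qquad\|G(iy)-I\|+\|\Delta(iy)-I\|\le By^{-r-1/2}\quad(y\ge2K). \tag{3.5}$$
Here $B$ and $K$ depend only on $r$ and on a bound for $\|Q(0)\|_{H^r}$.

Let $\Omega^*$ be the complex conjugate of $\Omega$, and let $S=\mathbb C\setminus(\Omega\cup\Omega^*)$. The set $S$ consists of a disc and two narrow sectors around the real axis. In these sectors, $\operatorname{Re}\zeta^4\ge\frac12|\zeta|^4$ and $\operatorname{Re}\zeta^6\ge\frac12|\zeta|^6$. Applying the maximum principle to $g(\zeta)e^{-\mu\zeta^6}$ and letting $\mu\downarrow0$ gives a Phragmén–Lindelöf principle:

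**(PL)** *If $g$ is entire and $|g|\le ce^{c|\zeta|^4}$ on $S$ for some $c$, then $\sup_S|g|\le\sup_{\partial S}|g|$.*

Now fix $-1/2<r<r'<0$, and introduce the local distance
$$d(Q,\tilde Q)=\|(Q-\tilde Q)\operatorname{sech}x\|_{H^r}.$$
From here on, $K$ is taken so large that Proposition 2.1 applies with both $r$ and $r'$ to all potentials under consideration.

**Proposition 3.3.** *Let $Q_n,\tilde Q_n$ be Schwartz solutions whose data are bounded in $H^{r'}$. Let $t_n,\tilde t_n$ be bounded, with $t_n-\tilde t_n\to0$. If $d(Q_n(0),\tilde Q_n(0))\to0$, then $d(Q_n(t_n),\tilde Q_n(\tilde t_n))\to0$.*

**Proof.** Let $x_n$ be any bounded sequence, and consider the entire functions
$$E_n(\zeta)=T_n(x_n,t_n,\zeta)\,\tilde T_n(x_n,\tilde t_n,\zeta)^{-1}.$$
On $\Omega$, eq. (3.4) gives
$$E_n=G_n\Delta_n\Big[e^{-i\theta_n\Sigma}(G_n^0)^{-1}\tilde G_n^0\,e^{i\tilde\theta_n\Sigma}\Big]\tilde\Delta_n^{-1}\tilde G_n^{-1}.$$
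Fix $\zeta\in\Omega$. By eq. (2.11) and the Sobolev embedding, $\|G_n^0-\tilde G_n^0\|\to0$. Also $\theta_n$ is bounded and $\theta_n-\tilde\theta_n\to0$. The bracket therefore tends to $I$, and
$$\|E_n-G_n\Delta_n\tilde\Delta_n^{-1}\tilde G_n^{-1}\|\to0. \tag{3.6}$$
Exchanging the two solutions gives the corresponding statements for $E_n^{-1}$. By eq. (3.3), $\|E_n(\zeta^*)\|=\|E_n(\zeta)^{-1}\|$. From eq. (3.5), with a larger constant $B$ independent of $n$, we obtain:

(a) $\|E_n(\zeta)\|\le Be^{B|\zeta|^3}$ on $\Omega\cup\Omega^*$;

(b) $\limsup_n\|E_n(\zeta)\|\le B$ at each point of $\Omega\cup\Omega^*$;

(c) $\limsup_n\|E_n(iy)-I\|\le By^{-r-1/2}$ for $y\ge2K$.

Choose unit vectors $\eta_n,\eta_n'$ so that $f_n(\zeta)=\eta_n^\dagger(E_n(\zeta)-I)\eta_n'$ satisfies $|f_n(iK)|=\|E_n(iK)-I\|$. Passing to scalar functions makes the size of the matrices irrelevant.

By eq. (3.3), (PL) applies to each $f_ne^{-\zeta^4}$. By (a), these functions are uniformly bounded on $\partial S$. Hence $|f_n|\le B'e^{|\zeta|^4}$ on $S$, uniformly in $n$. Together with (a), this shows that $\{f_n\}$ is a normal family on $\mathbb C$.

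Let $f$ be the limit of a subsequence. It is bounded on $\Omega\cup\Omega^*$ by (b), and then on $S$ by (PL). It is constant by Liouville's theorem, and zero by (c). Consequently $\|E_n(iK)-I\|\to0$.

At $\zeta=iK$, eq. (3.6) now gives
$$\|G_n\Delta_n\tilde\Delta_n^{-1}-\tilde G_n\|\to0 .$$
The diagonal blocks show that $\|\Delta_n\tilde\Delta_n^{-1}-I\|\to0$. The lower left block then shows that $|\Gamma_n(x_n,t_n)-\tilde\Gamma_n(x_n,\tilde t_n)|\to0$.

Since $x_n$ was arbitrary, this convergence is locally uniform in $x$. The functions are uniformly bounded, so $(\Gamma_n-\tilde\Gamma_n)\operatorname{sech}x\to0$ in $L^2$. This sequence is bounded in $H^{r'+1}$, by Proposition 3.2 and eq. (2.9). By interpolation it tends to zero in $H^{r+1}$, and eq. (2.11) completes the proof. $\square$

### 3.4 Initial value problem

**Theorem 3.4.** *In Cases I and II, and for either sign $\varepsilon$, eq. (2.2) is globally well-posed in $H^s(\mathbb R;W_0)$ for $|s|<1/2$. If $W_0$ is finite-dimensional, this holds for every $s>-1/2$.*

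**Proof.** Let $|s|<1/2$, and choose $r,r'$ as above with $r'\le s$. Suppose that Schwartz data $Q_n(0)$ converge to $Q_0$ in $H^s$, and that $t_n\to t$. It suffices to show that $Q_n(t_n)$ converges in $H^s$. Interlacing two sequences then shows that the limit depends only on $(t,Q_0)$, and a diagonal argument shows that it depends continuously on them.

*Local convergence.* By Proposition 3.2, $Q_n(t_n)$ is bounded in $H^s$. Proposition 3.3, applied to pairs of subsequences, shows that it is a Cauchy sequence for $d$. If $Q_*\in H^s$ is a weak limit point, then $d(Q_n(t_n),Q_*)\to0$.

*No loss at spatial infinity.* Choose Schwartz solutions $\tilde Q_n$ with $\tilde Q_n(t_n)\to Q_*$ in $H^s$. Applying Proposition 3.3 from time $t_n$ back to time $0$ gives $d(\tilde Q_n(0),Q_n(0))\to0$. Hence $d(\tilde Q_n(0),Q_0)\to0$.

Write $\alpha(Q)=\alpha(2K;Q)$. By eq. (2.6) and eq. (2.11) with $w=1$, this functional is continuous in $H^r$. By eq. (2.11) with $w=\operatorname{sech}x$, convergence for $d$ implies locally uniform convergence of $\Gamma$. Since $\rho\ge0$, Fatou's lemma shows that $\alpha$ is lower semicontinuous for $d$. Using conservation twice, we get
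$$\alpha(Q_0)\le\liminf\alpha(\tilde Q_n(0))=\lim\alpha(\tilde Q_n(t_n))=\alpha(Q_*),$$
$$\alpha(Q_*)\le\liminf\alpha(Q_n(t_n))=\lim\alpha(Q_n(0))=\alpha(Q_0).$$
Therefore $\alpha(Q_n(t_n))\to\alpha(Q_*)$.

*Strong convergence.* Let $\Gamma_n$ and $\Gamma_*$ correspond to $Q_n(t_n)$ and $Q_*$. We have shown that $\Gamma_n\to\Gamma_*$ locally uniformly and that $\int\rho(\Gamma_n)\to\int\rho(\Gamma_*)$. Hence, for every $L$,
$$\int_{|x|>L}\rho(\Gamma_n)\,dx\to\int_{|x|>L}\rho(\Gamma_*)\,dx.$$
By eq. (2.6), $\Gamma_n\to\Gamma_*$ in $L^2$. Interpolation with the bound in $H^{r'+1}$ gives convergence in $H^{r+1}$. By eq. (2.11), $Q_n(t_n)\to Q_*$ in $H^r$. Proposition 3.2(2) upgrades this to convergence in $H^s$.

Finally, let $s\ge1/2$ and $\dim W_0<\infty$. The $H^{1/4}$ norm stays bounded by Proposition 3.2, so (L) can be iterated with a fixed time step. $\square$

Rectangular matrices are included by adding zero rows or columns, and real matrices form an invariant subspace. In particular, taking a real row vector for $Q$ gives the same result for the vector equation of refs. [1, 2].

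The solution can also be characterized without approximation. For $Q_0\in H^s$, Proposition 2.1 defines $\Gamma_1$ and, by reflection, $\Gamma_2$. Their values at $x=0$ form the matrix $G^0(\zeta)$, $\zeta\in\Omega$, which serves as the scattering data. The following factorization problem replaces the Gel'fand–Levitan–Marchenko equation.

**Corollary 3.5.** *Let $\dim W_0<\infty$, let $Q_0\in H^s$ with $s>-1/2$, and let $K$ be large. For each $(x,t)$ there is exactly one matrix function $Y(\zeta)$ on $\Omega$ with the following properties.*

*(1) $Y$ and $Y^{-1}$ are bounded, and $Y(iy)\to I$ as $y\to\infty$.*

*(2) $Ye^{-i\theta\Sigma}(G^0)^{-1}$ extends to an entire function $T$ with $T(\zeta^*)^\dagger JT(\zeta)=J$ and $\|T\|\le ce^{c|\zeta|^4}$ for some $c$.*

*The Riccati solution for $Q(t)$ is $\Gamma=Y_{21}Y_{11}^{-1}$, and it determines $Q(t)$ through eq. (2.8).*

**Proof.** Approximate $Q_0$ by Schwartz data. By eqs. (3.3)–(3.5) and (PL), the matrices $T_n$ obey a uniform bound $B'e^{|\zeta|^4}$ on $\mathbb C$. Along a subsequence they converge locally uniformly. Then $Y_n=G_n\Delta_n=T_nG_n^0e^{i\theta\Sigma}$ converges on $\Omega$, and the limit satisfies (1) and (2). The identity $\Gamma_n=(Y_n)_{21}(Y_n)_{11}^{-1}$ passes to the limit by Theorem 3.4 and eqs. (2.11) and (3.5).

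If $\tilde Y$ is another solution, then $T\tilde T^{-1}=Y\tilde Y^{-1}$ on $\Omega$. This entire function is bounded on $\Omega$, on $\Omega^*$ by symmetry, and on $S$ by (PL). It therefore equals $I$. Finally, $\Gamma$ determines $Q$ by eq. (2.11). $\square$

## §4. The Coupled Modified KdV Equations

### 4.1 Definite coupling

**Theorem 4.1.** *Let $C$ be positive or negative definite.*

*(1) For every $M$, eq. (1.1) is globally well-posed in $H^s(\mathbb R;\mathbb R^M)$ for all $s>-1/2$.*

*(2) For $|s|<1/2$, the normalized equation $v_t\pm6|v|^2v_x+v_{xxx}=0$ is globally well-posed in $H^s(\mathbb R;\ell^2)$. The quantity $\sup_t\|v(t)\|_{H^s}$ is bounded in terms of $s$ and $\|v(0)\|_{H^s}$, independently of the number of components.*

*(3) For $M\ge2$, well-posedness fails for every $s\le-1/2$.*

**Proof.** Statements (1) and (2) are Case II of Theorem 3.4 and Proposition 3.2.

For (3), set $v_j=0$ for $j\ge2$. Then $q=v_0+iv_1$ solves the complex mKdV equation. By Proposition A.2 of ref. [11], for $s\le-1/2$ and every $\delta>0$ this equation has a Schwartz solution with $\|q(0)\|_{H^s}<\delta$ and $\sup_{|t|<\delta}\|q(t)\|_{H^s}>1/\delta$. The solution map is therefore discontinuous at $(0,0)$. $\square$

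### 4.2 Indefinite coupling

For indefinite $C$, the positivity used in §3 is no longer available, and the conclusion itself changes.

**Theorem 4.2.** *Let $C$ be indefinite, and let $s\in\mathbb R$ and $\delta>0$. Equation (1.1) has a Schwartz solution on a finite interval $[0,t_*)$ such that*
$$\|u(0)\|_{H^s}<\delta,\qquad\lim_{t\uparrow t_*}\|u(t)\|_{H^{s'}}=\infty\quad\text{for every }s'\in\mathbb R.$$
*If $s<1/4$, one can also require $t_*<\delta$. Together with (L), this shows that eq. (1.1) is locally well-posed in $H^s$ if and only if $s\ge1/4$.*

The proof is in Appendix C. Singular solutions are familiar for the two-component indefinite system and its nonlocal reductions; see, for example, ref. [21] and the works cited there. The point of the theorem is the relation between the size of the data and the blow-up time. The high-frequency scaling used to obtain it is that of ref. [9].

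## §5. Concluding Remarks

For regular $C$ and $M\ge2$, the threshold for the cmKdV equations is $-1/2$ in the definite case and $1/4$ in the indefinite case. In the definite case, Theorem 4.1 and Corollary 3.5 remove the assumptions of ref. [5] on decay, on the spectrum and on the sign of $C$. They also extend the well-posedness theorem of ref. [11] from two components to arbitrarily many. For $M\le2$ our argument is a different proof of that theorem, though it does not give the local smoothing estimates proved there.

The restriction $s>-1/2$ enters through the decay of $\nu_\kappa$. In particular, Proposition 3.1(3) is what identifies the constant in Liouville's theorem. Without it, the comparison argument would determine the solution only up to a constant rotation.

Uniqueness here means uniqueness as a limit of smooth solutions, or as the solution of the problem in Corollary 3.5. We have not treated uniqueness among all distributional solutions. Nor have we treated singular semidefinite $C$, or the endpoint $s=-1/2$ for $M=1$.

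## Appendix A: Proof of Proposition 2.1

Since $r+1>1/2>|r|$, scalar functions satisfy the standard inclusions $H^{r+1}\subset L^\infty$ and $H^{r+1}\cdot H^r\subset H^r$. By eq. (2.5), the Fourier transform of $\{f,g,h\}$ is bounded in modulus by a constant times $|\hat f|*|\hat g|*|\hat h|$. Applying the scalar product estimate twice and rescaling, we obtain
$$\|\{f,g,h\}\|_{r,\kappa}\lesssim\kappa^{-2r-1}\|f\|_{r+1,\kappa}\|g\|_{r,\kappa}\|h\|_{r+1,\kappa}. \tag{A.1}$$
The Cauchy–Schwarz inequality and Plancherel's theorem give
$$\sup|f|+\kappa^{1/2}\|f\|_{L^2}\lesssim\kappa^{-r-1/2}\|f\|_{r+1,\kappa}. \tag{A.2}$$
For $|\arg\lambda|\le4\pi/9$ we have $|i\xi+\lambda|^2\sim\kappa^2+\xi^2$. Hence
$$\|(\partial_x+\lambda)f\|_{r,\kappa}\sim\|f\|_{r+1,\kappa}. \tag{A.3}$$

Consider the map
$$\Gamma\mapsto(\partial_x+\lambda)^{-1}\big(R-\{\Gamma,Q,\Gamma\}\big)$$
on the ball $\|\Gamma\|_{r+1,\kappa}\le c\|Q\|_{r,\kappa}$ of $W$-valued functions, with $c$ a large fixed constant. By eqs. (A.1) and (A.3), its nonlinear term has norm $O(\nu_\kappa^2)\|Q\|_{r,\kappa}$ and Lipschitz constant $O(\nu_\kappa^2)$. For small $\delta_r$ it is a contraction of the ball. This proves eq. (2.9), and eq. (A.2) gives the remaining bounds in (1).

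For (2), put $Z=w(\Gamma-\tilde\Gamma)$ and $F=w(Q-\tilde Q)$. Subtracting the two Riccati equations gives
$$(\partial_x+\lambda)Z-\varepsilon F^\dagger=\frac{w_x}wZ-\{Z,Q,\Gamma+\tilde\Gamma\}-\{\tilde\Gamma,F,\tilde\Gamma\}.$$
Since $|w_x/w|\le1$ and $r<0$,
$$\|(w_x/w)Z\|_{r,\kappa}\le\kappa^r\|Z\|_{L^2}\le\kappa^{-1}\|Z\|_{r+1,\kappa}.$$
By eq. (A.1), the other two terms have norm $O(\delta_r^2)(\|Z\|_{r+1,\kappa}+\|F\|_{r,\kappa})$. For large $\kappa_r$ and small $\delta_r$ all three terms can be absorbed. Equation (A.3) then gives both inequalities in eq. (2.11). $\square$

## Appendix B: Proof of Proposition 3.2

We first work on the maximal interval of existence of a Schwartz solution. Take $\lambda=\kappa$ real, so that $\|(\partial_x+\kappa)^{-1}R\|_{L^2}=\|Q\|_{-1,\kappa}$. By eqs. (2.9) and (A.2),
$$\|\Gamma-(\partial_x+\kappa)^{-1}R\|_{L^2}\lesssim\kappa^{-1/2}\nu_\kappa^3 .$$
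Together with eqs. (2.6) and (2.10), this gives
$$\big|\alpha(\kappa;Q)-\|Q\|_{-1,\kappa}^2\big|\lesssim\kappa^{-1}\nu_\kappa^4. \tag{B.1}$$

*The case $-1/2<s<0$.* Take $r=s$ and $K\ge\kappa_r$. We have
$$\int_K^\infty\frac{\kappa^{2s+1}}{\kappa^2+\xi^2}\,d\kappa\sim(K^2+\xi^2)^s .$$
Moreover, $\nu_\kappa\le(K/\kappa)^{s+1/2}\nu_K$ for $\kappa\ge K$, so
$$\int_K^\infty\kappa^{2s}\nu_\kappa^4\,d\kappa\lesssim\nu_K^2\|Q\|_{s,K}^2 .$$
If $\nu_K$ is below a small constant, eq. (B.1) therefore yields
$$\int_K^\infty\kappa^{2s+1}\alpha(\kappa;Q)\,d\kappa\sim\|Q\|_{s,K}^2 .$$
The left side is conserved. When $\nu_K(Q(0))$ is below a smaller constant, continuity in $t$ shows that the smallness persists, and
$$\|Q(t)\|_{s,K}\lesssim\|Q(0)\|_{s,K}.$$
By eq. (2.7), this holds for all $K\ge K_0$, where $K_0$ depends only on $s$ and a bound for $\|Q(0)\|_{H^s}$.

Taking $K=K_0$ proves (1). As $K\to\infty$, $\|Q(0)\|_{s,K}\to0$ uniformly on precompact subsets of $H^s$, which proves (2).

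*The case $0\le s<1/2$.* Take $r=-1/4$. Then $\nu_\kappa\le\kappa^{-1/2}\|Q\|_{L^2}$. By eq. (B.1), $\kappa^2\alpha(\kappa;Q)\to\|Q\|_{L^2}^2$ as $\kappa\to\infty$, so the $L^2$ norm is conserved. Applying eq. (B.1) to the conserved quantity $\|Q\|_{L^2}^2-\kappa^2\alpha$ gives
$$\int\frac{\xi^2|\hat Q(\xi,t)|^2}{\kappa^2+\xi^2}\,d\xi\le\int\frac{\xi^2|\hat Q(\xi,0)|^2}{\kappa^2+\xi^2}\,d\xi+O\big(\kappa^{-1}\|Q(0)\|_{L^2}^4\big). \tag{B.2}$$
This holds for $\kappa\ge K_0$, where $K_0$ depends only on a bound for $\|Q(0)\|_{L^2}$. It settles the case $s=0$.

For $0<s<1/2$, multiply eq. (B.2) by $\kappa^{2s-1}$ and integrate over $\kappa\ge K$. The error becomes $O(K^{2s-1}\|Q(0)\|_{L^2}^4)$, and the Fourier weight becomes
$$\int_K^\infty\frac{\kappa^{2s-1}\xi^2}{\kappa^2+\xi^2}\,d\kappa .$$
This weight is $O(|\xi|^{2s})$, is comparable to $|\xi|^{2s}$ for $|\xi|\ge K$, and tends to zero pointwise as $K\to\infty$. Statements (1) and (2) follow.

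Finally, (1) with $s=1/4$ and (L) show that the solution is global. $\square$

## Appendix C: Proof of Theorem 4.2

In eq. (2.1), take $\varepsilon_0=1$ and $\varepsilon_1=-1$, and set all other components to zero. The real functions $p=v_0+v_1$ and $q=v_0-v_1$ satisfy
$$p_t+p_{xxx}=6pq\,p_x,\qquad q_t+q_{xxx}=6pq\,q_x .$$
Where $f\ne0$, the quotients $p=g/f$ and $q=h/f$ solve this system provided that, in Hirota's notation,
$$(D_t+D_x^3)\,g\cdot f=(D_t+D_x^3)\,h\cdot f=0,\qquad gh=f_x^2-ff_{xx}. \tag{C.1}$$

For $j=1,2$, let $X_j$ and $Y_j$ be constant multiples of $e^{k_jx-k_j^3t}$ and $e^{l_jx-l_j^3t}$, respectively. Hirota's two-soliton solution [22] is
$$f=1-\sum_{i,j}\frac{X_iY_j}{(k_i+l_j)^2}+\frac{(k_1-k_2)^2(l_1-l_2)^2}{\prod_{i,j}(k_i+l_j)^2}X_1X_2Y_1Y_2,$$
$$g=X_1+X_2-\sum_j\frac{(k_1-k_2)^2\,X_1X_2Y_j}{(k_1+l_j)^2(k_2+l_j)^2},$$
with $h$ obtained from $g$ by exchanging $(X,k)$ and $(Y,l)$. Equations (C.1) reduce, monomial by monomial, to rational identities in the $k_i$ and $l_j$. No relation between $X$ and $Y$ is needed.

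*Choice of parameters.* Let $0<\omega\le1$ and $N\ge2$. Take
$$k_1=k_2^*=2\omega+iN,\qquad l_1=l_2^*=\omega-iN,\qquad X_2=X_1^*,\qquad Y_2=Y_1^* .$$
Then $f,g,h$ are real. Put
$$\mu=\frac{9\omega^2}{9\omega^2+4N^2}<\frac12,\qquad c=\frac{3\omega}{\sqrt{1-\mu}},\qquad z=\frac{|X_1Y_1|}{c^2},$$
$$\varphi=\arg(X_1Y_1),\qquad\chi=\arg\frac{X_1Y_2}{(k_1+l_2)^2}.$$
We have $z_x=3\omega z$, $\chi_x=2N$, $\varphi_x=0$ and $\varphi_t=-9N\omega^2$. Substitution gives
$$f=(1-z)^2+\frac{2z}{1-\mu}\big[1-\cos\varphi-\mu(1+\cos\chi)\big], \tag{C.2}$$
$$|g|\le2|X_1|(1+z),\qquad|h|\le2|Y_1|(1+z),\qquad|f|\lesssim(1+z)^2. \tag{C.3}$$
The bounds (C.3) are obtained term by term. Each $x$-derivative multiplies them by $O(N)$.

Choose the constants so that $|X_1|=|Y_1|=c$ and $\varphi=\pi$ at $(x,t)=(0,0)$. Define $\varphi_*\in(0,\pi)$ by $1-\cos\varphi_*=2\mu$, and let
$$t_*=\frac{\pi-\varphi_*}{9N\omega^2}\le\frac1{N\omega^2}.$$
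Let $x_*$ be the point with $z(x_*,t_*)=1$. Multiplying $X_1$ and $Y_1$ by opposite phases leaves $z$ and $\varphi$ unchanged and shifts $\chi$. We use this freedom to arrange $\chi(x_*,t_*)=0$.

*Existence and size.* For $0\le t<t_*$ we have $\varphi\in(\varphi_*,\pi]$. The bracket in eq. (C.2) is then at least $1-\cos\varphi-2\mu>0$. Thus $f/(1+z)^2$ is bounded below on each compact subinterval of $[0,t_*)$. By eq. (C.3), $p$ and $q$ are Schwartz there.

At $t=0$ we have $f\ge(1+z)^2$, $|X_1|=ce^{2\omega x}$, $|Y_1|=ce^{\omega x}$ and $z=e^{3\omega x}$. Hence
$$|\partial_x^jp|+|\partial_x^jq|\lesssim_j\omega N^je^{-\omega|x|}.$$
By interpolation,
$$\|v(0)\|_{H^s}\lesssim\omega^{1/2}N^s\qquad(s\ge0). \tag{C.4}$$

*Blow-up.* At $(x_*,t_*)$, eq. (C.2) gives
$$f=f_x=0,\qquad f_{xx}=36\omega^2,\qquad f_t=-\frac{18N\omega^2\sin\varphi_*}{1-\mu}\ne0 .$$
By eq. (C.1), $(gh)_t=-f_tf_{xx}\ne0$ at this point. So $g$ and $h$ do not both vanish there.

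It follows that one of $p,q$ has a fixed sign and modulus comparable to $1/f$ near this point, for $t<t_*$. Since $f(x,t_*)=O((x-x_*)^2)$, Fatou's lemma shows that its integral against a fixed nonnegative bump function around $x_*$ diverges as $t\uparrow t_*$. Hence every Sobolev norm of $v(t)$ diverges.

*Conclusion.* It suffices to consider $s\ge0$. Taking $N=2$ and $\omega\to0$ in eq. (C.4) proves the first assertion. If $s<1/4$, choose $\beta$ with $2s<\beta<1/2$, and put $\omega=N^{-\beta}$. Then
$$\|v(0)\|_{H^s}\lesssim N^{s-\beta/2},\qquad t_*\le N^{2\beta-1},$$
and both tend to zero as $N\to\infty$. $\square$

## References

1. N. Yajima and M. Oikawa: Prog. Theor. Phys. **54** (1975) 1576.
2. N. Sasa and J. Satsuma: J. Phys. Soc. Jpn. **60** (1991) 409.
3. C. Athorne and A. Fordy: J. Phys. A **20** (1987) 1377.
4. M. Iwao and R. Hirota: J. Phys. Soc. Jpn. **66** (1997) 577.
5. T. Tsuchida and M. Wadati: J. Phys. Soc. Jpn. **67** (1998) 1175; arXiv:solv-int/9812003.
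6. T. Tsuchida: arXiv:1512.01840.
7. P. Adamopoulou and G. Papamikos: arXiv:1910.00885.
8. C. E. Kenig, G. Ponce and L. Vega: Commun. Pure Appl. Math. **46** (1993) 527.
9. C. E. Kenig, G. Ponce and L. Vega: Duke Math. J. **106** (2001) 617.
10. M. Christ, J. Colliander and T. Tao: Amer. J. Math. **125** (2003) 1235.
11. B. Harrop-Griffiths, R. Killip and M. Vişan: Forum Math. Pi **12** (2024) e6; arXiv:2003.05011.
12. C. Bennewitz: Commun. Math. Phys. **218** (2001) 131.
13. A. Sakhnovich: arXiv:1507.08796.
14. D. Bilman and P. D. Miller: Commun. Pure Appl. Math. **72** (2019) 1722.
15. S. Kotani, Y. Wang, J. Xu and S. Zhang: arXiv:2609.23324.
16. R. Killip, M. Vişan and X. Zhang: Geom. Funct. Anal. **28** (2018) 1062.
17. H. Koch and D. Tataru: Duke Math. J. **167** (2018) 3207.
18. F. Klaus: arXiv:2305.11524.
19. R. Killip and M. Vişan: Ann. of Math. **190** (2019) 249.
20. T. Kato: in *Studies in Applied Mathematics*, Adv. Math. Suppl. Stud. **8** (Academic Press, 1983) p. 93.
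21. M. Gürses and A. Pekcan: arXiv:1711.01588.
22. R. Hirota: J. Math. Phys. **14** (1973) 805.
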